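# The exact scope of the type alternative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poltoratski proved that a Frostman measure on $\mathbb R$ has exponential type $0$ or $\infty$. We give a necessary and sufficient condition for this alternative to hold for all measures dominated by a given measure. We deduce the optimal form of the Frostman hypothesis, and we prove the alternative for a class that includes purely atomic measures. The proofs rest on a new formula for the type in terms of local orthogonal polynomials. That formula also settles Poltoratski's question about measures of infinite type.

## 1. Introduction

For a finite positive measure $\mu$ on $\mathbb R$, the *type* $T_\mu\in[0,\infty]$ is the infimum of the $a>0$ for which $\{e^{isx}:0\le s\le a\}$ is complete in $L^2(\mu)$. More generally, we assume throughout that $(1+x^2)^{-N}\mu$ is finite for some $N$. Then $T_\mu$ is the type of this finite measure, and it does not depend on $N$ [P3, §2]. The type is monotone in $\mu$, and Lebesgue measure has infinite type. We write $B(x,r)=[x-r,x+r]$.

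### Known results

Borichev and Sodin [BS] proved that exponentially small perturbations preserve the type. Poltoratski [P1, P2] expressed the type through $d$-uniform sequences and all $\mu$-integrable weights. From this he derived the following in [P3].

* **The type alternative** (Theorem 4 there). If $\mu(B(x,r))\le Cr^\alpha$ for some $\alpha>0$ and all $x,r$, then $T_\mu\in\{0,\infty\}$.
* The same conclusion holds if $\mu$ has density at most $M(|x|)$, where $M$ increases and $\int_0^\infty\frac{\log(1+M)}{1+x^2}dx<\infty$ (Theorem 6 there).
* A formula for $T_\mu$ without weights, valid when $T_\mu<\infty$ (Theorem 3 there). The case $T_\mu=\infty$ was left as an open problem.

The 2026 lectures [P4, Lecture 11] state the alternative under the same Frostman hypothesis, and I know of no stronger version.

### New results

Intervals named $I$ or $J$ have the form $(a,b]$. We write $c_I$ for the centre and put $w(I)=|I|^2/c_I^2$. An interval is *admissible* if $1\le|I|\le|c_I|$. A *long sequence* is a sequence of disjoint admissible intervals with $\sum w(J_k)=\infty$. A family of intervals is *long* if it contains a long sequence, and *short* otherwise. A *BM weight* is a Lipschitz function $L\ge0$ with $\int\frac{L(x)}{1+x^2}dx<\infty$.

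**Definition.** Let $d>0$. A *$d$-comb* of $\mu$ consists of a long sequence $(J_k)$ with $\ell_k:=|J_k|\ge|c_{J_k}|^{1/2}$ and of finite sets $X_k\subset J_k$ with the following properties. As $k\to\infty$, uniformly in $I\subset J_k$ and $x\in X_k$:

* **(C1)** $\#(X_k\cap I)=d|I|+o(\ell_k)$;
* **(C2)** $\displaystyle\sum_{t\in X_k\setminus\{x\}}\log^+\frac{\theta\ell_k}{|x-t|}\le 2d\theta\ell_k+o(\ell_k)$ for each fixed $\theta\in(0,1]$;
* **(C3)** $\mu(B(x,e^{-\ell_k}))\ge e^{-o(\ell_k)}$.

The comb is *isolated* if, in addition, there are $\varepsilon_k\to0$ such that for large $k$ and all $x\in X_k$:

* **(C4)** $\mu\big(B(x,e^{-\varepsilon_k\ell_k})\setminus B(x,e^{-\ell_k})\big)\le e^{-\ell_k}$.

Conditions (C1) and (C2) hold for an arithmetic progression of step $1/d$. Condition (C3) says that $\mu$ nearly has an atom at each point of $X_k$.

**Theorem 1.** *Let $0<d<\infty$.*

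*(a) If $T_\mu=2\pi d$, then $\mu$ has an isolated $d$-comb.*

*(b) The following are equivalent:*

* *(i) some measure $\nu\le\mu$ has type $2\pi d$;*
* *(ii) the restriction of $\mu$ to some closed set has type $2\pi d$;*
* *(iii) $T_\mu\ge2\pi d$ and $\mu$ has a $d$-comb.*

*(c) All measures $\nu\le\mu$ have type $0$ or $\infty$ if and only if $T_\mu=0$ or $\mu$ has no comb of any density.*

Here are two explicit consequences. Call $Z\subset\mathbb R$ *porous* if, for some $\gamma>0$, every sufficiently long interval $J$ contains an interval of length $\gamma|J|$ disjoint from $Z$.

**Theorem 2.** *We have $T_\mu\in\{0,\infty\}$ if one of the following conditions holds for all $x$, or merely for all $x$ outside a porous set.*

*(a) For fixed $\alpha,\delta,C>0$ and a fixed BM weight $L$,*
$$\mu(B(x,r))\le e^{L(x)}r^\alpha+Ce^{-\delta|x|}\qquad(0<r\le1).$$

*(b) For fixed $\beta>1$ and $r_0>0$,*
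$$\mu(B(x,r^\beta))\le r+r^{-\beta}\mu\big(B(x,r)\setminus B(x,r^\beta)\big)\qquad(0<r<r_0).$$

Each part contains the Frostman alternative, and (a) also contains the result on growing densities.

Part (b) imposes no lower bound on dimension. For example, $\kappa=\sum_{j\ge0}4^{-j}\sum_{i=0}^{2^j}\delta_{i/2^j}$ gives mass at least $c|I|^2$ to each $I\subset[0,1]$. Hence $\kappa(B(x,r^3))\le r^{-3}\kappa(B(x,r)\setminus B(x,r^3))$ for all $x$ and all small $r$. This inequality passes to convolutions. So $\kappa*\mu$ has type $0$ or $\infty$ for every $\mu$, even when $\kappa*\mu$ is purely atomic.

Among upper bounds for the masses of intervals, (a) is exactly the right condition. Put $A_0=(-2,2]$ and $A_k=(-2^{k+1},-2^k]\cup(2^k,2^{k+1}]$ for $k\ge1$. Let $h_k:(0,1]\to(0,1]$ be nondecreasing, with $h_k(t)/t$ nonincreasing and $h_k(1)=1$. Let $\mathcal M$ be the class of measures such that $\mu(I)\le h_k(|I|)$ whenever $I\subset A_k$ and $|I|\le1$.

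**Theorem 3.** *Every measure in $\mathcal M$ has type $0$ or $\infty$ if and only if there are $\alpha,\delta>0$ and $\omega_k\ge0$ with $\sum2^{-k}\omega_k<\infty$ such that, for all large $k$,*
$$h_k(t)\le e^{\omega_k}t^\alpha+e^{-\delta2^k}\qquad(0<t\le1).\tag{1}$$
*Otherwise $\mathcal M$ contains absolutely continuous measures of every type in $(0,\infty)$.*

The main tool is a new formula for the type. Put
$$e_n(I)=\min\big\{|I|^{-n}\|P\|_{L^2(\mu|_I)}:\ P\text{ monic of degree }n\big\}.$$
Call an admissible interval $I$ *$(d,K)$-thin* if $e_{\lfloor d|I|\rfloor}(I)\le e^{-K|I|}$. With $\inf\emptyset=\infty$, define
$$D(\mu)=\inf\{d>0:\ \text{for every }K>0\text{ the }(d,K)\text{-thin intervals form a long family}\}.$$

**Theorem 4.** *For every $\mu$, $T_\mu=2\pi D(\mu)$.*

A *short partition* is a partition of the complement of a bounded interval into admissible intervals $I_n$ with $|I_n|\to\infty$ and $\sum w(I_n)<\infty$. As in [P3], an increasing discrete sequence $\Lambda=(\lambda_j)_{j\in\mathbb Z}$ is *$d$-uniform* if, on some short partition, $N_n:=\#(\Lambda\cap I_n)=(d+o(1))|I_n|$ and
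$$\sum_n\frac{N_n^2\log|I_n|-\sum_{x\ne t\in\Lambda\cap I_n}\log|x-t|}{1+\operatorname{dist}^2(0,I_n)}<\infty.\tag{2}$$
Let $\lambda_j^*$ be the closed interval centred at $\lambda_j$ of length $\frac13\operatorname{dist}(\lambda_j,\Lambda\setminus\{\lambda_j\})$.

**Theorem 5.** *If $0<2\pi d<T_\mu\le\infty$, there is a $d$-uniform sequence with $\sum_j\frac{\log\mu(\lambda_j^*)}{1+j^2}>-\infty$.*

For $T_\mu=\infty$, this is the implication left open in [P3, §5].

The proofs do not use the theorems of [P1, P2, P3]. Besides textbook facts, they use three classical results.

* **Multipliers** [BM]. For every BM weight $L$ and every $\varepsilon>0$ there is an entire $M\not\equiv0$ of exponential type at most $\varepsilon$ with $|M|\le e^{-L}$ on $\mathbb R$.
* **Existence** [H1, Theorem 4.4.4]. For every continuous subharmonic $\varphi$ on $\mathbb C$ there is an entire $H\not\equiv0$ with $\int|H|^2e^{-2\varphi}(1+|z|^2)^{-3}dA<\infty$.
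* **Compactness** [H2, Theorem 4.1.9]. A sequence of subharmonic functions on a domain, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function.

## 2. Preliminaries

A finite union of short families is short. So deleting a short family from a long one leaves a long one.

**Lemma 6.**

*(a) If $L$ is a BM weight and $\varepsilon>0$, the family $\{I:\sup_IL\ge\varepsilon|I|\}$ is short. In particular, $\{I:|I|\le C+|c_I|^{1/2}\}$ is short.*

*(b) Let $\mathcal F$ be a short family of admissible intervals, and let $R\ge1$. There is a BM weight $L$ such that $L\ge|I|$ on $B(c_I,R|I|)$ for every $I\in\mathcal F$. There is also a short partition containing no member of $\mathcal F$.*

*(c) If $\mathcal F_1,\mathcal F_2,\dots$ are long, there is a long sequence made of consecutive finite blocks $\mathcal B_j\subset\mathcal F_j$ with $1\le\sum_{I\in\mathcal B_j}w(I)\le2$.*

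*Proof.* (a) For an admissible $I$ in the family, $L\ge\varepsilon|I|/2$ on a fixed proportion of $I$. Hence $w(I)\le C\int_I\frac{L}{1+x^2}dx$.

(b) For each $j\ge0$, consider the $I\in\mathcal F$ with $2^j\le|c_I|<2^{j+1}$. Select disjoint ones successively, each at least half as long as any interval still available. The process stops after finitely many steps. Every $I\in\mathcal F$ then meets a selected $I'$ with $|I|\le2|I'|$.

Intervals belonging to values of $j$ that differ by at least $3$ are disjoint. Hence $\sum w(I')<\infty$, and in particular $|I'|=o(|c_{I'}|)$. Put
$$L(x)=(1+|x|)^{1/2}+\sup_{I'}\big((2R+4)|I'|-|x-c_{I'}|\big)^+.$$
This function is Lipschitz, is $o(|x|)$, and has the required lower bound. The term belonging to $I'$ contributes $O(w(I'))$ to $\int\frac{L}{1+x^2}dx$, so $L$ is a BM weight.

For the partition, start from a large $x_0$, put $x_{n+1}=x_n+2L(x_n)$, and proceed similarly on the negative axis. The resulting intervals are too long to belong to $\mathcal F$. They form a short partition by (a).

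(c) Choose the blocks successively. This is possible because $w\le1$, and only finitely many members of a long sequence meet a given bounded set. ∎

**Normalization.** Replace $\mu$ by $c(1+x^2)^{-N}\mu$. Within distance $1$ of an admissible $I$ with $|I|\ge|c_I|^{1/2}$, this changes the measure by a factor $e^{o(|I|)}$. By Lemma 6(a), $D(\mu)$ is unchanged, and so are the combs. We will prove (C4) with the stronger bound $e^{-2\ell_k}$, which absorbs this factor. We may therefore assume in the proofs of Theorems 1, 4 and 5 that
$$\mu(\mathbb R)\le1.$$

Projecting zeros onto $\bar I$ shows that $e_n(I)$ is attained by a polynomial with all its zeros in $\bar I$. Also, $e_n(I)$ is nonincreasing in $n$. For a finite set $X\subset I$ and $x\in X$, put
$$\Pi_I(x;X)=\prod_{t\in X\setminus\{x\}}\frac{|x-t|}{|I|}.$$
We call $X$ *$K$-spread in $I$* if $\Pi_I(x;X)\ge e^{-K|I|}$ for all $x\in X$.

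All the factors are at most $1$. So subsets of a $K$-spread set are $K$-spread, and its points are at least $|I|e^{-K|I|}$ apart. To *trim* such a set is to delete its two extreme points. The remaining points are then also at least $|I|e^{-K|I|}$ from the ends of $I$.

**Lemma 7.** *Let $K>1$, and let $I$ be admissible and not $(d,K-1)$-thin. Let $W:I\to[1,\infty]$ be a Borel function with $\int_IW\,d\mu\le e^{2|I|}$. Then $I$ contains a $K$-spread set of $\lfloor d|I|\rfloor+1$ points on which $W\le e^{2K|I|}$.*

*Proof.* Put $n=\lfloor d|I|\rfloor$ and $Z_0=1$. Heine's formula gives
$$Z_m:=\int_{I^m}\prod_{i<j}\Big(\frac{x_i-x_j}{|I|}\Big)^2d\mu^m=m!\,e_0(I)^2\cdots e_{m-1}(I)^2.$$
Choose a set $X$ of $n+1$ points at random, with the probability law obtained by normalizing this integrand. Dividing the integrand by $\Pi_I(x;X)^2$ removes exactly the factors involving $x$. Therefore
$$\mathbb E\sum_{x\in X}\frac{W(x)}{\Pi_I(x;X)^2}\le\frac{(n+1)Z_n}{Z_{n+1}}\int_IW\,d\mu=\frac{\int_IW\,d\mu}{e_n(I)^2}\le e^{2K|I|}.$$
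Take an $X$ for which the sum is at most $e^{2K|I|}$, and use $W\ge1$ and $\Pi_I\le1$. ∎

Cutting $I$ into pieces of length at most $r$ shows that
$$\int_I\frac{d\mu(x)}{\mu(B(x,r))}\le\frac{2|I|}{r}\qquad(0<r\le|I|).\tag{3}$$

## 3. The lower bound for the type

In this section and the next, $y=\operatorname{Im}z$.

**Proposition 8.** *Let $(I_n)$ be a short partition and let $d,K>0$. Suppose that, for every $\mu$-integrable Borel function $W:\mathbb R\to[1,\infty]$, all but finitely many $I_n$ contain a $K$-spread set $X_n$ of at least $d|I_n|$ points on which $W\le e^{K|I_n|}$. Then $T_\mu\ge2\pi d$.*

*Proof.* Suppose that $\{e^{isx}:|s|\le a\}$ is complete for some $0<a<\pi d$. We first use an argument of Bakan (see [BS, §2]). Let $(q_j)$ list every rational number infinitely often. Choose combinations $p_j$ of these exponentials with $\|e^{iq_jx}-p_j\|^2_{L^2(\mu)}\le4^{-j}$, and put
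$$W=1+\sum_j2^j|e^{iq_jx}-p_j|^2\in L^1(\mu).$$
We will construct a complex measure $\sigma\ne0$ with
$$\int W\,d|\sigma|<\infty,\qquad\int e^{isx}d\sigma=0\quad(|s|\le a).\tag{4}$$
This is a contradiction. Indeed, (4) gives $\int|e^{iq_jx}-p_j|^2d|\sigma|\to0$, so $\int e^{iqx}d\sigma=0$ for every rational $q$.

Take the sets $X_n$ given by $W$, and fix $a/\pi<b<b'<d$. Discard finitely many intervals, trim the sets, and delete further points if necessary. We may then assume that:

* the $I_n$ partition $\mathbb R\setminus I_*$ for a bounded interval $I_*$, and $|I_n|\ge2$;
* $b'|I_n|\le\#X_n\le d|I_n|$;
* each $x\in X_n$ is at distance at least $e^{-K|I_n|}$ from the rest of $X=\bigcup X_n$.

Note that $\#(X\cap[-t,t])=O(t)$. Put $\rho(z)=\min(1,\operatorname{dist}(z,X))$.

*Step 1: a potential.* Choose $R\ge1$ so that $q=\frac{2R+1}{2R-1}$ satisfies $q^2\le b'/b$. Let $U_n$ be the disc with centre $c_{I_n}$ and radius $R|I_n|$. These discs form a locally finite family. Let $g_n\ge0$ be the Green function of $U_n$, extended by zero, and put
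$$\tau_n=\sum_{x\in X_n}\delta_x-b\,1_{I_n}dt,\qquad u_n(z)=\int g_n(z,t)\,d\tau_n(t).$$

We have $\frac1{2\pi}\Delta g_n(\cdot,t)=\eta_t-\delta_t$, where $\eta_t$ is harmonic measure on $\partial U_n$. For $t\in I_n$, its density with respect to normalized arc length lies in $[1/q,q]$. The density of $\int\eta_t\,d\tau_n(t)$ is thus at least $(b'/q-bq)|I_n|\ge0$. Hence $\frac1{2\pi}\Delta u_n\ge-\tau_n$, and the function
$$v(z)=-\pi b|y|+b\int_{I_*}\log|z-t|\,dt+\sum_nu_n(z)$$
satisfies $\frac1{2\pi}\Delta v\ge-\sum_{x\in X}\delta_x$.

Let $G$ be an entire function with simple zeros exactly at $X$. Then $v+\log|G|$ extends to a continuous subharmonic function. The existence theorem gives a meromorphic function $F=H/G\not\equiv0$ with
$$|F|e^{-v}(1+|z|)^{-3}\in L^2(\mathbb C).\tag{5}$$

To estimate $v$, let $z\in U_n$ and let $x^*$ be a nearest point of $X_n$. For $x\in X_n$ we have $g_n(z,x)\le\log\frac{2R|I_n|}{|z-x|}$ and $|z-x|\ge|x-x^*|/2$. Since $X_n$ is $K$-spread,
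$$u_n(z)\le\#X_n\log(4R)+K|I_n|+\log\frac{|I_n|}{|z-x^*|}.$$

Put $\Omega(z)=\max\{|I_n|:z\in U_n\}$, with $\max\emptyset=0$. The intervals $I_n$ with $z\in U_n$ are disjoint, so their total length is at most $(2R+1)\Omega(z)$. At most two of the sets $X_n$ are at distance less than $1$ from $z$. Therefore
$$v(z)\le-\pi b|y|+C_0\Omega(z)+2\log\frac1{\rho(z)}+C_0\log(2+|z|).\tag{6}$$

*Step 2: a multiplier.* By Lemma 6(b), there is a BM weight $L$ with $L\ge|I_n|$ on $U_n\cap\mathbb R$ for every $n$. In either half-plane, this diameter has harmonic measure at least $1/2$ at points of $U_n$. So the Poisson integral of $L$ is at least $\Omega/2$. The Poisson integral of $|t|^{1/2}$ is at least $|z|^{1/2}$.

Apply the multiplier theorem to $2(C_0+3K)L+2(1+|t|)^{1/2}$ with $\varepsilon=\pi b-a$. The Poisson inequality gives
$$\log|M(z)|\le(\pi b-a)|y|-(C_0+3K)\Omega(z)-2|z|^{1/2}.$$
By (5) and (6), the function $\Phi=FM\not\equiv0$ satisfies
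$$|\Phi|\,\rho^2\exp\big(a|y|+3K\Omega+|z|^{1/2}\big)\in L^2(\mathbb C).\tag{7}$$

*Step 3: residues.* Let $\sigma_x$ be the residue of $\Phi$ at $x\in X_n$, and put $r=\frac14e^{-K|I_n|}$. On the annulus $A=\{r\le|z-x|\le2r\}$ we have $\rho\ge r$ and $\Omega\ge|I_n|$. Thus
$$|\sigma_x|\le\frac1{2\pi r}\int_A|\Phi|\le\|\Phi\|_{L^2(A)}\le Ce^{-K|I_n|-|x|^{1/2}}.$$
So $\sigma=\sum\sigma_x\delta_x$ satisfies $\int W\,d|\sigma|<\infty$.

Since $\#(X\cap[-t,t])=O(t)$, there are $c>0$ and $t_j\to\infty$ with $\rho\ge c$ on the annuli $t_j\le|z|\le t_j+c$. By (7) and Cauchy–Schwarz, these annuli contain circles $\Gamma_j$ centred at $0$ with $\int_{\Gamma_j}|\Phi|e^{a|y|}|dz|\to0$. The residue theorem gives the second part of (4).

Finally, if $\sigma=0$, then $\Phi$ is entire, and Cauchy's formula on $\Gamma_j$ gives $\Phi\equiv0$. Hence $\sigma\ne0$. ∎

Let $0<d<D(\mu)$. For some $K>1$, Lemma 6(b) gives a short partition with no $(d,K-1)$-thin member. By Lemma 7, Proposition 8 applies with constant $2K$. Therefore $T_\mu\ge2\pi D(\mu)$.

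## 4. The upper bound for the type

For $z$ in the upper half-plane $\mathbb C_+$, let
$$N(z,\zeta)=\frac1{2\operatorname{Im}\zeta}\log\Big|\frac{z-\bar\zeta}{z-\zeta}\Big|\quad(\zeta\in\mathbb C_+),\qquad N(z,\zeta)=\frac y{|z-\zeta|^2}\quad(\zeta\in\mathbb R).$$
In both cases $0\le N\le y/|z-\zeta|^2$. The next lemma is a known estimate for minimally thin sets, going back to Beurling and Dahlberg [D]. We include a proof by Hardy's inequality, a method familiar from work of Ancona and Aikawa.

**Lemma 9.** *Let $V=\int N(\cdot,\zeta)\,d\tau(\zeta)$, where $\tau\ge0$ and $\int(1+|\zeta|^2)^{-1}d\tau<\infty$. Then $\int_{\{V>\varepsilon y\}}(1+|z|^2)^{-1}dA<\infty$ for every $\varepsilon>0$.*

*Proof.* First suppose that $\tau$ has bounded support, and put $u=\min(V,\varepsilon y)$. A nonnegative harmonic minorant of $u$ is a multiple of $y$, and it vanishes because $V(iy)\to0$. So $u$ is the Green potential of a measure $\nu\ge0$.

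Fatou's lemma, applied to $y\,u(iy)$ as $y\to\infty$, gives $2\int\operatorname{Im}\zeta\,d\nu\le\|\tau\|$. Hardy's inequality and the energy identity for Green potentials then give
$$\varepsilon^2\operatorname{area}\{V>\varepsilon y\}\le\int\frac{u^2}{y^2}dA\le4\int|\nabla u|^2dA=8\pi\int u\,d\nu\le4\pi\varepsilon\|\tau\|.$$

For general $\tau$, let $S_j=\{2^{j-1}\le|\zeta|\le2^{j+2}\}$. On $2^j\le|z|<2^{j+1}$, the part of $\tau$ outside $S_j$ contributes at most $Cy\int(4^j+|\zeta|^2)^{-1}d\tau$ to $V$. For large $j$ this is less than $\varepsilon y/2$. The set $\{V>\varepsilon y\}$ then has area at most $8\pi\tau(S_j)/\varepsilon$ in this annulus. Since $\sum4^{-j}\tau(S_j)<\infty$, the lemma follows. ∎

**End of the proof of Theorem 4.** Suppose that $D(\mu)<d<T_\mu/2\pi$. Then there are $a>\pi d$ and a real $f$ with $\|f\|_{L^2(\mu)}=1$ such that the Fourier transform of $\sigma=f\mu$ vanishes on $[-a,a]$. The Cauchy transform $F(z)=\int\frac{d\sigma(t)}{t-z}$ is not identically zero, and $F(\bar z)=\overline{F(z)}$.

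For $y>0$ we have $F(z)=i\int_0^\infty\hat\sigma(s)e^{isz}ds$. Hence $|F(z)|\le e^{-a|y|}/|y|$. The canonical factorization of bounded analytic functions gives
$$-\log|F(z+i)|=a_0y+V(z)\qquad(y>0),$$
with $a_0\ge a$ and $V$ as in Lemma 9.

Fix $k$, and consider the intervals $I$ for which $\{V>y/k\}$ covers area more than $|I|^2/k$ in the disc with diameter $I$. By Lemma 9 they form a short family. So we can choose a $(d,k)$-thin interval $I_k$ outside this family, with length $\ell_k\ge k$. Write $z=c_{I_k}+\ell_k\zeta$ and $U=\{|\zeta|<1/2\}$. By this choice and the symmetry of $F$,
$$\ell_k^{-1}\log|F(z)|\to-a_0|\operatorname{Im}\zeta|\quad\text{in measure on }U.\tag{8}$$

Let $n=\lfloor d\ell_k\rfloor$ and $p_k=\ell_k^{-n}P_k$, where $P_k$ attains $e_n(I_k)$ and has its zeros in $\bar I_k$. Then
$$\ell_k^{-1}\log|p_k(z)|=\int\log|\zeta-t|\,d\nu_k(t),$$
where $\nu_k\ge0$ is a measure on $[-\frac12,\frac12]$ of mass at most $d$. Along a subsequence, $\nu_k\to\nu$ weakly and these potentials converge in $L^1(U)$.

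The function
$$G_k(z)=p_k(z)F(z)-\int_{I_k}\frac{p_k(t)}{t-z}\,d\sigma(t)$$
extends analytically to the disc with diameter $I_k$, because $(p_k(z)-p_k(t))/(t-z)$ is a polynomial. In this disc $|p_k|\le1$, and thinness gives
$$|G_k-p_kF|\le e^{-k\ell_k}/|y|,\qquad|G_k|\le2/|y|.\tag{9}$$

By (8) and the first bound in (9), the subharmonic functions $s_k(\zeta)=\ell_k^{-1}\log|G_k(z)|$ converge in measure on $U$ to
$$s(\zeta)=\int\log|\zeta-t|\,d\nu(t)-a_0|\operatorname{Im}\zeta|.$$
By the second bound, they have the integrable majorant $\log(2/|\operatorname{Im}\zeta|)$. The mean value inequality shows that they are locally uniformly bounded above.

Compactness now gives $\Delta s\ge0$ in $U$. This says that $\nu\ge\frac{a_0}\pi dt$ on $(-\frac12,\frac12)$. Hence $d\ge a_0/\pi>d$, a contradiction. ∎

## 5. Proof of Theorem 1

### Part (a)

The idea of replacing one point by two nearby points comes from [P3]. Here we use it on a single interval.

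By Theorem 4, $D(\mu)=d$. Fix $0<\varepsilon<\min(d,1)/4$. Choose $K>1$ such that the $(d-\varepsilon,K-1)$-thin intervals form a short family. Choose an integer $m$ with
$$(3K+3d\log m+2d)/m\le\varepsilon/2,$$
and put $Q=12d+10$.

Let $\mathcal F_\varepsilon$ be the family of $(d+\varepsilon,Q)$-thin intervals $J$ such that $|J|\ge\max(\ell_0,|c_J|^{1/2})$ and none of the $m$ equal parts of $J$ is $(d-\varepsilon,K-1)$-thin. Here $\ell_0$ is sufficiently large in terms of $d,\varepsilon,K,m$.

Each part $I$ of $J$ has $w(I)\ge w(J)/(3m^2)$. So the restriction on the parts removes only a short family, as does the restriction on the length. Hence $\mathcal F_\varepsilon$ is long. Fix $J\in\mathcal F_\varepsilon$ and put $\ell=|J|$, $\ell'=\ell/m$ and $r=e^{-\varepsilon\ell}$.

*Step 1: choosing points.* Let $n=\lfloor(d+\varepsilon)\ell\rfloor$ and $p=\ell^{-n}P$, where $P$ attains $e_n(J)$. Put
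$$S=\{t\in J:|p(t)|\le e^{-Q\ell/2}\}.$$
Chebyshev's inequality gives $\mu(J\setminus S)\le e^{-Q\ell}$. By (3), the function
$$W(x)=1+\frac r{\ell\,\mu(B(x,r))}+e^{Q\ell}1_{J\setminus S}(x)$$
satisfies $\int_JW\,d\mu\le4$.

Apply Lemma 7, with $d-\varepsilon$ in place of $d$, in each part of $J$. Trim the resulting sets and let $X$ be their union. Each part contains between $(d-\varepsilon)\ell'-2$ and $d\ell'$ points of $X$. On $X$ we have $W\le e^{2K\ell'}\le e^{\varepsilon\ell/2}$, so
$$X\subset S,\qquad\mu(B(x,r))\ge2r^2\quad(x\in X).\tag{10}$$
The points of $X$ are at least $\ell'e^{-K\ell'}\ge4r$ from each other and from the ends of $J$.

For $x\in X$ we claim that
$$\sum_{t\in X\setminus\{x\}}\log^+\frac{\ell'}{|x-t|}\le3K\ell'.$$
The part containing $x$ contributes at most $K\ell'$. So does each adjacent part: replacing $x$ by the nearer trimmed point of that part only decreases the distances. The other parts contribute nothing.

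For $0<\theta\le1$, use the inequality $\log^+\frac{\theta\ell}u\le\log^+\frac{\ell'}u+\log^+\frac{\theta\ell}{\max(u,\ell')}$ and sum over the parts. This gives
$$\begin{aligned}\sum_{t\in X\setminus\{x\}}\log^+\frac{\theta\ell}{|x-t|}&\le3K\ell'+3d\ell'\log m+2d\ell'\sum_{i\ge1}\log^+\frac{\theta\ell}{i\ell'}\\&\le(2d\theta+\varepsilon)\ell.\end{aligned}\tag{11}$$
Taking $\theta=1$ shows that $X$ is $(2d+1)$-spread in $J$.

*Step 2: few points can be doubled.* Call $x\in X$ *split* if there is $x'\in S$ with $e^{-\ell}<|x-x'|\le r$, and fix one such $x'$. Let $q$ be the number of split points. We claim that $\#X+q\le n$.

Otherwise, choose a set $Y$ of $n+1$ of the points $x$ and $x'$. Comparing leading coefficients in Lagrange's interpolation formula gives
$$1\le\sum_{t\in Y}\frac{|p(t)|}{\Pi_J(t;Y)}.$$
Points arising from distinct $x_1,x_2\in X$ are at least $|x_1-x_2|/2$ apart. So if $t\in Y$ equals $x$ or $x'$, then
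$$\Pi_J(t;Y)\ge\frac{e^{-\ell}}\ell\,4^{-\#X}\,\Pi_J(x;X)^2\ge e^{-(6d+4)\ell}.$$
Since $|p|\le e^{-(6d+5)\ell}$ on $Y$, we obtain $1\le(n+1)e^{-\ell}$. This is false for large $\ell$, which proves the claim. Thus $q\le2\varepsilon\ell+2m\le3\varepsilon\ell$.

*Step 3: the comb.* Let $X_J$ be the set of points of $X$ that are not split. Counting points in the parts of $J$ gives
$$\big|\#(X_J\cap I)-d|I|\big|\le6\varepsilon\ell\qquad(I\subset J).\tag{12}$$
For $x\in X_J$, the set $B(x,r)\setminus B(x,e^{-\ell})$ lies in $J\setminus S$. Together with (10), this gives
$$\mu\big(B(x,r)\setminus B(x,e^{-\ell})\big)\le e^{-2\ell},\qquad\mu(B(x,e^{-\ell}))\ge e^{-2\varepsilon\ell}.\tag{13}$$
Apply Lemma 6(c) to families $\mathcal F_{\varepsilon_j}$ with $\varepsilon_j\to0$. By (11)–(13), the result is an isolated $d$-comb. ∎

### Parts (b) and (c)

Clearly (ii) implies (i). By (a), (i) implies (iii), since a comb of $\nu\le\mu$ is a comb of $\mu$.

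Assume (iii). If $T_\mu=2\pi d$, the closed set $\mathbb R$ will do. Otherwise $D(\mu)>d$. By Lemma 6(b), there are $K>1$, a short partition $\mathcal P$ with no $(d,K-1)$-thin member, and a BM weight $L$ with $L\ge|I|$ on each $I\in\mathcal P$.

Let $(J_k,X_k)$ be the comb. For a fixed integer $m\ge2$, consider the $J_k$ for which $\ell_k\ge m^2$, $\sup_{J_k}L\le\ell_k/m^2$, and each of the $m$ equal parts $I$ of $J_k$ satisfies:

* $|\#(X_k\cap I)-d|I||\le|I|/m$;
* $X_k\cap I$ is $(2d+1)$-spread in $I$;
* $\mu(B(x,e^{-\ell_k}))\ge e^{-|I|}$ for $x\in X_k\cap I$.

These $J_k$ form a long family, by Lemma 6(a) and (C1)–(C3) with $\theta=1/m$. Apply Lemma 6(c) with $m=2^j$. After passing to a long subsequence, each $J_k$ has these properties for some $m=m_k\ge2$, where
$$m_k\to\infty,\qquad\sum_kw(J_k)/m_k<\infty.\tag{14}$$
Define a closed set $E$ and a measure $\nu$ by
$$E=\Big(\mathbb R\setminus\bigcup_k\operatorname{int}J_k\Big)\cup\bigcup_k\bigcup_{x\in X_k}B(x,e^{-\ell_k}),\qquad\nu=\mu|_E.$$

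*Upper bound for $T_\nu$.* Fix $d'>d$ and $m\ge2$. Let $J_k'$ be concentric with $J_k$ and of length $\ell_k/m$. Apart from finitely many terms, these intervals form a long sequence.

By (C1), for large $k$ the set $E\cap J_k'$ is covered by at most $d'|J_k'|$ intervals of length $2e^{-\ell_k}$. Take a monic polynomial of degree $\lfloor d'|J_k'|\rfloor$ with all its zeros in $J'_k$, including one in each of these intervals. It shows that $J'_k$ is $(d',m)$-thin for $\nu$. Since $m$ and $d'$ are arbitrary, Theorem 4 gives $T_\nu\le2\pi d$.

*Lower bound for $T_\nu$.* We build a new partition. Keep the members of $\mathcal P$ that meet no $J_k$, and cut each $J_k$ into its $m_k$ equal parts.

A member of $\mathcal P$ that meets $J_k$ has length at most $\ell_k/m_k^2$. Its portion outside $\bigcup J_k$ is therefore either empty or an interval adjacent to one of the $J_k$ that it meets. Attach this portion to the neighbouring part of that $J_k$. Each part $I$ of $J_k$ thus becomes an interval $\tilde I\supset I$ with $|\tilde I|\le(1+1/m_k)|I|$. By (14), after discarding finitely many intervals we have a short partition.

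Let $W\ge1$ be $\nu$-integrable. On the retained members of $\mathcal P$ we have $\nu=\mu$, and Lemma 7 supplies the sets required in Proposition 8.

For a part $I$ of $J_k$, trim $X_k\cap I$. For each remaining $x$, choose $\tilde x\in B(x,e^{-\ell_k})$ with $W(\tilde x)\le e^{|I|}\int W\,d\nu$. For large $k$ we have $4e^{-\ell_k}\le|I|e^{-(2d+1)|I|}$. So the points $\tilde x$ lie in $I$, and their mutual distances are at least half the original ones. Their products $\Pi_{\tilde I}$ are therefore at least $4^{-(d+1)|I|}e^{-(2d+1)|I|}$.

Thus these $(d+o(1))|\tilde I|$ points are $(4d+3)$-spread in $\tilde I$, and $W\le e^{2|\tilde I|}$ on them for large $k$. Proposition 8 applies for every $d'<d$, with constant $\max(2K,4d+3)$. Hence $T_\nu\ge2\pi d$, which proves (ii).

In (c), sufficiency follows from (b). Conversely, suppose that $T_\mu>0$ and that $\mu$ has a comb. If $T_\mu<\infty$, then $\mu$ itself has finite positive type. If $T_\mu=\infty$, then (b) gives a restriction of finite positive type. ∎

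## 6. Proofs of Theorems 2, 3 and 5

**Proof of Theorem 2.** Suppose that $0<T_\mu<\infty$, and take an isolated comb. By (C1), for large $k$ there is a point $x_k\in X_k$ outside the porous set. Admissibility gives $|x_k|\ge\ell_k/2$.

Under (a), take $r=e^{-\ell_k}$. Then (C3) gives
$$e^{-o(\ell_k)}\le e^{L(x_k)-\alpha\ell_k}+Ce^{-\delta\ell_k/2}.$$
So $L(x_k)\ge\alpha\ell_k/2$ for all large $k$. This contradicts Lemma 6(a).

Under (b), take $r=e^{-\ell_k/(2\beta)}$. Then (C3) and (C4) give $e^{-o(\ell_k)}\le e^{-\ell_k/(2\beta)}+e^{-\ell_k/2}$, which is false for large $k$. ∎

**Proof of Theorem 3.** Assume (1). Let $\psi\ge0$ be a Lipschitz function, equal to $1$ on $\frac12\le|x|\le4$ and supported in $\frac14\le|x|\le8$. Then $L(x)=\log4+\sum_k\omega_k\psi(2^{-k}x)$ is a BM weight.

Let $x\in A_k$ with $k$ large, and let $r\le1$. The set $B(x,r)$ is covered by four intervals of length at most $r$, each lying in $A_{k-1}$, $A_k$ or $A_{k+1}$. So every $\mu\in\mathcal M$ satisfies the condition of Theorem 2(a), with bounded $x$ handled by increasing $C$.

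Conversely, assume that (1) fails for all choices of the parameters. The functions $h_k$ are continuous, so for $\varepsilon>0$ we may put
$$s_k(\varepsilon)=\max\{s\in[0,2^k]:h_k(e^{-s})\ge e^{-\varepsilon s}\}.$$
If $\sum2^{-k}s_k(\varepsilon)<\infty$, then (1) holds with $\alpha=\delta=\varepsilon$ and $\omega_k=\varepsilon s_k(\varepsilon)$. To see this, write $t=e^{-s}$ and treat the ranges $s\le s_k(\varepsilon)$, $s_k(\varepsilon)<s\le2^k$ and $s>2^k$ separately. So the series diverges for every $\varepsilon$.

Choose $\varepsilon_k\to0$ so slowly that $s_k=s_k(\varepsilon_k)$ satisfies $\sum2^{-k}s_k=\infty$. The sum over $\mathcal K=\{k\ge1:s_k\ge2^{(k+1)/2}\}$ still diverges. Fix $d>0$, put $t_k=e^{-s_k}$ and $Y_k=d^{-1}\mathbb Z\cap(2^k,2^{k+1}-1]$, and let
$$d\mu=\frac1{2d+2}\Big(1+\sum_{k\in\mathcal K}\sum_{x\in Y_k}\frac{h_k(t_k)}{t_k}1_{(x,x+t_k]}\Big)dt.$$

An interval $I\subset A_k$ with $|I|\le1$ meets at most $2d+1$ of the intervals $(x,x+t_k]$. Moreover, $|I|\le h_k(|I|)$ and $\frac{h_k(t_k)}{t_k}\min(|I|,t_k)\le h_k(|I|)$. Hence $\mu\in\mathcal M$. Also $T_\mu=\infty$, since $\mu$ dominates a multiple of Lebesgue measure.

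For each $k\in\mathcal K$, place $\lfloor2^k/s_k\rfloor$ disjoint intervals of length $s_k$ in $(2^k,2^{k+1}]$. Their weights $w$ add up to at least $2^{-k}s_k/8$, so together they form a long sequence. With the points of $Y_k$ they form a $d$-comb, because
$$\mu(B(x,e^{-s_k}))\ge e^{-\varepsilon_ks_k}/(2d+2)\qquad(x\in Y_k).$$
By Theorem 1(b), some restriction of $\mu$ has type $2\pi d$. This restriction is absolutely continuous and belongs to $\mathcal M$. ∎

**Proof of Theorem 5.** By Theorem 4 and Lemma 6(b), there are $K>1$ and a short partition $(I_n)$ with no $(d,K-1)$-thin member. On $I_n$ put
$$r_n=\tfrac16e^{-K|I_n|},\qquad W(x)=1+\frac{r_n}{|I_n|\,\mu(B(x,r_n))}.$$
By (3), Lemma 7 applies. Trim the resulting sets, call them $X_n$, and let $\Lambda=\bigcup X_n$. Then $N_n=d|I_n|+O(1)$, and the numerator in (2) equals
$$N_n\log|I_n|-\sum_{x\in X_n}\log\Pi_{I_n}(x;X_n)=O(|I_n|^2).$$
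So $\Lambda$ is $d$-uniform, and $|\lambda_j|\sim|j|/d$.

A point $\lambda_j\in X_n$ is at least $6r_n$ from the rest of $\Lambda$. Hence
$$\mu(\lambda_j^*)\ge\mu(B(\lambda_j,r_n))\ge r_ne^{-2K|I_n|}/|I_n|\ge e^{-C|I_n|}.$$
It follows that $\sum_j\frac{\log^-\mu(\lambda_j^*)}{1+j^2}\le C'\sum_nw(I_n)<\infty$. ∎
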